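\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb{C}}

\title[Spaces with commutators of bounded rank]{The structure of spaces of matrices with commutators of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linear spaces of complex matrices in which all commutators have rank at most $k$ have been classified when their dimension is as large as possible. We prove a structure theorem that needs no assumption on the dimension. Every such space has a subspace of codimension at most $194k$ which, in a suitable basis, can be made commutative by changing at most $194k$ rows and columns. Both bounds are optimal up to the value of the constant. For Hermitian matrices the commuting matrices can be chosen Hermitian, which gives a converse to Strassen's lower bound for tensor rank. We also obtain a version for closed spaces of Banach space operators with commutators of finite rank.
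\end{abstract}

\maketitle

\section{Introduction}

Consider a linear space $V\subseteq M_n(\C)$ and an integer $k$ such that the commutator $[A,B]=AB-BA$ satisfies
\[
   \rank[A,B]\le k\qquad\text{for all }A,B\in V.
\]
What does $V$ look like? This question was raised by Omladi\v{c}, Radjavi and \v{S}ivic \cite{ORS}. Extending Schur's theorem \cite{Schur}, they proved the sharp bound $\dim V\le nk+\lfloor (n-k)^2/4\rfloor+1$. They conjectured that a space attaining it is block triangular with a commutative diagonal block of size $n-k$, and Zhang \cite{Zhang} has recently proved this. For spaces of arbitrary dimension it is shown in \cite{ORS} that $k=1$ forces triangularizability, which extends a theorem of Laffey \cite{Laffey} on pairs. We know of no earlier structure theorem for arbitrary $V$ with $k\ge2$. Such a theorem cannot be stated in terms of invariant subspaces of $V$: the span of the diagonal matrices and the all-ones matrix is irreducible, and its commutators have rank at most two.

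There is an obvious supply of examples. Take a commutative space of matrices and change its last $r$ rows and columns at will,
\[
  \begin{pmatrix} C_{11}&C_{12}\\ C_{21}&C_{22}\end{pmatrix}
  \quad\longrightarrow\quad
  \begin{pmatrix} C_{11}&*\\ {*}&*\end{pmatrix}.
\]
This is a perturbation of rank at most $2r$, so the new commutators have rank at most $8r$. Our main result, Theorem \ref{thm:main}, says that this construction accounts for all but $O(k)$ dimensions of every $V$:
\begin{quote}
\emph{There is a subspace of $V$ of codimension at most $194k$ which is similar to a space obtained in this way with $r\le194k$.}
\end{quote}
The bounds depend neither on $n$ nor on $\dim V$. Each has the right order of magnitude, even if the other is replaced by an arbitrary function of $k$ (Proposition \ref{pr:sharp}). In particular, the passage to a subspace cannot be avoided. We have not tried to optimize the constant, and we do not know whether codimension $k$ always suffices, as it does for $k=1$.

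The theorem is related to two other lines of work. One asks whether a fixed number of matrices with commutators of rank $o(n)$ are within rank $o(n)$ of commuting matrices. Elek and Grabowski \cite{EG} proved this for unitary or Hermitian matrices; see also \cite{Bachner,BBG}. Our result concerns the complementary range, in which $\dim V$ is large compared with $k$, and says nothing about that question. The other line is the study of commuting extensions. Strassen \cite{Strassen} used the fact that deleting $r$ rows and the corresponding columns of commuting matrices leaves commutators of rank at most $2r$. Koiran \cite{Koiran} showed that, under a genericity hypothesis, the deleted part is essentially unique if it exists. Theorem \ref{thm:main} is an existence statement, and it has no genericity hypothesis.

The proof is modelled on a fact from the geometry of submanifolds, due to Thomas \cite{Thomas} and Allendoerfer \cite{All}: if the second fundamental form is sufficiently nondegenerate, then the Codazzi and Ricci equations follow from the Gauss equation and the Bianchi identity. In Section \ref{sec:elem} we derive an analogue of the Gauss equation from the rank condition. The difficulty is to achieve nondegeneracy at a cost linear in $k$. In Section \ref{sec:main} we introduce a weak nondegeneracy condition that can be achieved at this cost. We use it to construct inner products in which the Codazzi equation follows from a norm estimate. The last two sections treat Hermitian matrices and operators on Banach spaces.

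\section{Some elementary results}\label{sec:elem}

This section contains the algebraic part of the argument, the case $k=1$, and the examples. Until Section \ref{sec:op} all vector spaces are finite-dimensional. It is convenient to work with linear maps $\theta\colon V\to\End(E)$. We call $\theta$ \emph{commutative} if its values commute. If $p$ is a projection of $E$ onto a subspace $E_1$, then the map $A\mapsto p\theta(A)|_{E_1}$ is a \emph{corner} of $\theta$. A corner of a corner is again a corner.

\begin{lemma}\label{lem:grow}
Let $\theta\colon V\to\End(E)$ be linear and let $Y$ be a subspace of $E$.
\begin{enumerate}[(a)]
\item Suppose that all commutators $[\theta(A),\theta(B)]$ vanish on $Y$. Then there are subspaces $W\subseteq V$ and $Z\supseteq Y$ with $\dim V/W=\dim Z/Y$ such that $\theta(W)$ leaves $Z$ invariant and is commutative on $Z$.
\item Suppose that $\theta$ is commutative and that a subspace $Y'$ contains $Y$ and $\theta(V)Y$. Then there are subspaces $W\subseteq V$ and $Y\subseteq Z\subseteq Y'$ with $\dim V/W=\dim Z/Y$ such that $\theta(W)$ leaves $Z$ invariant.
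\end{enumerate}
\end{lemma}

\begin{proof}
We write $Ax$ for $\theta(A)x$ and use induction on the codimension of $Y$. If $Y$ is invariant, take $W=V$ and $Z=Y$. Otherwise choose $x\in Y$ with $Vx\not\subseteq Y$, and put
\[
   V_1=\{A\in V;\ Ax\in Y\},\qquad Y_1=Y+Vx .
\]
Then $\dim V/V_1=\dim Y_1/Y>0$, so it is enough to check that $V_1$ and $Y_1$ inherit the hypothesis. Let $A,B\in V_1$ and $C\in V$. In case (a) all commutators vanish on $x$, $Ax$ and $Bx$, so
\[
   ABCx=ACBx=CABx=CBAx=BCAx=BACx .
\]
Thus $[A,B]$ vanishes on $Y_1$. In case (b) we have $Y_1\subseteq Y'$ and $ACx=CAx\in CY\subseteq Y'$.
\end{proof}

This already gives an exact form of the main theorem for $k=1$.

\begin{prop}
If all commutators in a linear space $V\subseteq M_n(\C)$ have rank at most one, then $V$ has a commutative subspace of codimension at most one, or else one of $V$ and $V^T$ has an invariant hyperplane on which it is commutative.
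\end{prop}

\begin{proof}
By \cite[Lemma 3]{ORS} there is a vector $x$ such that either all commutators have the form $xy^T$ or all have the form $yx^T$. So, possibly after transposing, they all vanish on one hyperplane $Y$. Apply Lemma \ref{lem:grow}(a), in which $Z=\C^n$ or $Z=Y$.
\end{proof}

Next we show that both losses in the main theorem must be at least linear in $k$. The first example compares the area of a square with its perimeter. An argument of this kind is used for permutations in \cite{BM}.

\begin{prop}\label{pr:sharp}
For all $k,m\ge1$ there are linear spaces of matrices $V_1$ and $V_2$, each with commutators of rank at most $k$, such that:
\begin{enumerate}[(a)]
\item every subspace of $V_1$ of codimension less than $k$ contains two matrices that cannot be made to commute by perturbations of rank less than $m/4$;
\item every subspace of $V_2$ of codimension less than $m$ contains two matrices that cannot be made to commute by perturbations of rank less than $k/4$.
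\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $A'$ and $B'$ commute and that $A-A'$ and $B-B'$ have rank at most $r$. Then $A^j-A'^j$ and $B^j-B'^j$ have rank at most $jr$, and therefore $\rank[A^j,B^j]\le4jr$ for all $j\ge1$.

(a) Take a space with basis $e_{ij}$, $-m<i,j\le m$, and let $e_{ij}=0$ for all other indices. Define $Se_{ij}=e_{i+1,j}$ and $Te_{ij}=c_{ij}e_{i,j+1}$, where $c_{ij}=-1$ if $i>0$ and $j=0$, and $c_{ij}=1$ otherwise. Then $[S,T]$ annihilates all basis vectors except $e_{00}$, while
\[
   [S^m,T^m]e_{ij}=2e_{i+m,j+m}\qquad(-m<i,j\le0).
\]
Let $V_1$ be the direct sum of $k$ copies of $\mathrm{span}\{S,T\}$. A subspace of dimension greater than $k$ projects onto at least one of these copies. It therefore contains $A,B$ with $\rank[A^m,B^m]\ge m^2$, and this gives $r\ge m/4$.

(b) Let $V_2$ consist of the matrices
\[
  \begin{pmatrix}0&a^T&0\\0&0&b\\0&0&0\end{pmatrix}\otimes I_k,\qquad a,b\in\C^m .
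\]
The commutator of two of them has rank $k$ if $a^Tb'-a'^Tb\ne0$, and is zero otherwise. This symplectic form does not vanish on any subspace of codimension less than $m$.
\end{proof}

We shall use the following notation. A \emph{$d$-form} on $V$ with values in $\Hom(E,F)$ is an element of $\bigwedge^dV^*\otimes\Hom(E,F)$. Forms of matching sizes are multiplied by the associative rule $(\omega\otimes X)(\omega'\otimes X')=(\omega\wedge\omega')\otimes XX'$. A $1$-form is a linear map on $V$, and the product of two $1$-forms is given by
\[
  (\beta\gamma)(A,B)=\beta(A)\gamma(B)-\beta(B)\gamma(A).
\]
In particular, $(\theta\theta)(A,B)=[\theta(A),\theta(B)]$. For $K\subseteq E$, the symbol $\gamma|_K$ means that all values of $\gamma$ are restricted to $K$. If $\theta$ has blocks $\theta_{ij}$ relative to a decomposition $E=E_1\oplus E_2$, then
\begin{equation}\label{eq:corner}
  \theta_{11}\theta_{11}=(\theta\theta)_{11}-\theta_{12}\theta_{21}.
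\end{equation}

The next lemma is our Gauss equation. It is proved by expanding a Schur complement, a method that goes back to Flanders \cite{Fla} and is developed for matrices of multilinear forms in \cite{MZ}.

\begin{lemma}\label{lem:gauss}
Let $V\subseteq M_n(\C)$ be a linear space with commutators of rank at most $k$. Then the inclusion $V\to M_n(\C)$ has a corner $\theta\colon V\to\End(E)$, with $E$ of codimension at most $2k$, such that
\[
   \theta\theta=\beta\gamma
\]
for some linear maps $\beta\colon V\to\Hom(F,E)$ and $\gamma\colon V\to\Hom(E,F)$ with $\dim F\le4k$.
\end{lemma}

\begin{proof}
Choose $A_0,B_0\in V$ such that $C=[A_0,B_0]$ has the largest possible rank $l\le k$. Let $E$ be a complement of $\ker C\cap\im C$ in $\ker C$. It has codimension at most $2l$, and there is a projection $p$ onto $E$ with $pC=0$. Choose $S\colon\C^l\to\C^n$ and $R\colon\C^n\to\C^l$ with $RCS=I_l$. For $A,B\in V$ put
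\[
  C(t)=[A_0+tA,B_0+tB]=C+tL+t^2[A,B],
\]
where $L=[A,B_0]+[A_0,B]$. The block matrix
\[
  \begin{pmatrix}RC(t)S&RC(t)|_E\\ pC(t)S&pC(t)|_E\end{pmatrix}
\]
factors through $C(t)$, so its rank is at most $l$. For small $t$ its upper left block is invertible, and hence
\[
  pC(t)|_E=pC(t)S\,\bigl(RC(t)S\bigr)^{-1}RC(t)|_E .
\]
Since $pC=0$ and $C|_E=0$, comparing the coefficients of $t^2$ gives $p[A,B]|_E=(pLS)(RL|_E)$. Write $pLS=b_1(A)+b_2(B)$ and $RL|_E=g_1(A)+g_2(B)$ with $b_i$ and $g_i$ linear. Taking $B=0$ or $A=0$ shows that $b_1(A)g_1(A)=b_2(B)g_2(B)=0$. Thus $p[A,B]|_E=b_1(A)g_2(B)+b_2(B)g_1(A)$. The left side is alternating in $A$ and $B$, so
\[
   p[A,B]|_E=\tfrac12(b_1g_2-b_2g_1)(A,B).
\]
This is a product of two $1$-forms through a space of dimension $2l$. By \eqref{eq:corner}, for the corner $\theta(A)=pA|_E$ the form $\theta\theta$ differs from it by a product through $\ker p$. We take $F=\C^{2l}\oplus\ker p$.
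\end{proof}

\section{The main result}\label{sec:main}

In this section we complete the corner of Lemma \ref{lem:gauss} to a commutative space. Suppose that $\theta\theta=\beta\gamma$, and let $\delta$ be a $1$-form with values in $\End(F)$. Then
\begin{equation}\label{eq:Theta}
  \Theta=\begin{pmatrix}\theta&-\beta\\ \gamma&-\delta\end{pmatrix}
  \qquad\text{satisfies}\qquad
  \Theta\Theta=\begin{pmatrix}0&*\\ \gamma\theta-\delta\gamma&*\end{pmatrix}.
\end{equation}
In view of Lemma \ref{lem:grow}(a), we want to solve the Codazzi equation $\gamma\theta=\delta\gamma$ on a large subspace of $E$. What we have is the Bianchi identity
\begin{equation}\label{eq:bianchi}
   (\theta\beta)\gamma=\theta\theta\theta=\beta(\gamma\theta).
\end{equation}
The following condition will let us pass from one to the other. Given $s,t>0$, call a linear map $\beta\colon V\to\Hom(F,E)$ \emph{$(s,t)$-spread} if
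\[
   \dim F'\le s\dim V/V'+t\dim E'
\]
whenever $V'\subseteq V$, $F'\subseteq F$ and $E'\subseteq E$ are subspaces with $\beta(V')F'\subseteq E'$.

We first convert this condition into norm estimates. The method, minimizing over all inner products, is that of Kempf and Ness \cite{KN} and of operator scaling \cite{Gur}. A related comparison between weights and subspaces appears in \cite{Der}. Spaces of linear maps carry the Hilbert--Schmidt norm, unless we say otherwise.

\begin{lemma}\label{lem:scale}
For $j=1,2$ let $\beta_j\colon V\to\Hom(F_j,E_j)$ be $(s_j,t_j)$-spread. Let $\lambda>2(s_1+s_2)$ and $\mu_j>2t_j$. Then there are inner products on $V$, $E_j$ and $F_j$ such that, for an orthonormal basis $(v_a)$ of $V$, for all $v\in V$, and for $j=1,2$,
\begin{gather*}
  \sum_a\beta_j(v_a)^*\beta_j(v_a)=I,\qquad
  \sum_a\beta_j(v_a)\beta_j(v_a)^*\le\mu_jI,\\
  \|\beta_j(v)\|^2\le\lambda\|v\|^2 .
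\end{gather*}
\end{lemma}

\begin{proof}
Regard $\beta_j$ as a map $T_j\colon F_j\to V^*\otimes E_j$. It is injective, as the choice $V'=V$, $E'=0$ shows. Fix auxiliary inner products on all spaces. For subspaces $U'\subseteq V^*$ and $E'\subseteq E_j$, let $\Pi$ be the orthogonal projection onto $U'^\perp\otimes E'^\perp$. Then $\Pi T_j$ vanishes on a subspace $F'\subseteq F_j$ exactly when $\beta_j(V')F'\subseteq E'$, where $V'$ is the common kernel of $U'$. So $\Pi T_j|_{F'}\ne0$ whenever $\dim F'>s_j\dim U'+t_j\dim E'$. By compactness of Grassmannians there is a constant $c$ such that, for both $j$ and all such triples, the operator norm satisfies
\begin{equation}\label{eq:compact}
   \|\Pi T_j|_{F'}\|_{\mathrm{op}}^2\ge e^{-c}.
\end{equation}

For positive definite operators $g\le I$ on $V^*$ and $h_j\le I$ on $E_j$, put $M_j=T_j^*(g\otimes h_j)T_j$ and
\[
   f(g,h_1,h_2)=\sum_{j=1}^2\bigl(\log\det M_j-\mu_j\log\det h_j\bigr)-\lambda\log\det g .
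\]
We claim that $f$ attains its minimum. For positive definite $X$, let $N(X,\tau)$ be the number of eigenvalues of $X$ smaller than $e^{-\tau}$. Given $\tau\ge0$, let $U'$, $E'$ and $F'$ be spanned by the eigenvectors counted by $N(g,\tau)$, $N(h_j,\tau)$ and $N(M_j,2\tau+c)$. Then $g\otimes h_j\ge e^{-2\tau}\Pi$, so every unit vector $x\in F'$ satisfies
\[
   \|\Pi T_jx\|^2\le e^{2\tau}\langle M_jx,x\rangle<e^{-c}.
\]
By \eqref{eq:compact} this implies
\[
   N(M_j,2\tau+c)\le s_jN(g,\tau)+t_jN(h_j,\tau).
\]
Integrate over $\tau\ge0$. The integral of the right side equals $-s_j\log\det g-t_j\log\det h_j$. That of the left side is at least $\frac12(-\log\det M_j-c\dim F_j)$. Therefore
\begin{multline*}
  f\ge(\lambda-2s_1-2s_2)\,|\log\det g|\\
  +\sum_j(\mu_j-2t_j)\,|\log\det h_j|-c\dim(F_1\oplus F_2).
\end{multline*}
On a sublevel set of $f$ the eigenvalues of $g$ and $h_j$ are thus bounded away from zero. So the sublevel sets are compact, and the claim follows.

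Replace the inner products on $V^*$, $E_j$ and $F_j$ by those defined by a minimizing $g$ and $h_j$ and the corresponding $M_j$. Give $V$ the dual inner product. Now $T_j^*T_j=I$, which is the first assertion. The function $f$ formed with the new inner products is, up to an additive constant, a restriction of the old one. It therefore has a minimum at $(I,I,I)$. For positive semidefinite $X$, differentiate at $\varepsilon=0^+$ along $h_j=I-\varepsilon X$ and along $g=I-\varepsilon X$. We obtain, respectively,
\[
   \Tr T_j^*(I\otimes X)T_j\le\mu_j\Tr X,\qquad
   \sum_j\Tr T_j^*(X\otimes I)T_j\le\lambda\Tr X .
\]
The first trace equals $\Tr\bigl(X\sum_a\beta_j(v_a)\beta_j(v_a)^*\bigr)$, and this gives the second assertion. For the third, apply the other inequality to the operator $X$ with $\langle X\xi,\xi\rangle=|\xi(v)|^2$.
\end{proof}

The next proposition takes the place of the theorem of Thomas and Allendoerfer. It is proved by an estimate of Bochner type.

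\begin{prop}\label{pr:cancel}
Let $\beta\colon V\to\Hom(F,E)$ be $(\frac1{24},\frac{49}{24})$-spread. Let $\gamma\colon V\to\Hom(K,G)$ be a linear map whose transpose $V\to\Hom(G^*,K^*)$ is $(\frac1{24},\frac1{24})$-spread. Suppose that $\Phi$ and $\Psi$ are $2$-forms, with values in $\Hom(K,F)$ and $\Hom(G,E)$ respectively, such that
\[
   \beta\Phi=\Psi\gamma .
\]
Then $\Phi=\delta\gamma$ for some $1$-form $\delta$ with values in $\Hom(G,F)$.
\end{prop}

\begin{proof}
Since $\frac13+\frac7{12}<1$, we can choose $\lambda>\frac16$, $\mu_1>\frac{49}{12}$ and $\mu_2>\frac1{12}$ with
\[
   \sqrt{\mu_1\mu_2}<1-2\lambda .
\]
Apply Lemma \ref{lem:scale} to $\beta$ and the transpose of $\gamma$, and write $\beta_a=\beta(v_a)$, $\gamma_a=\gamma(v_a)$. Then
\[
  \sum\beta_a^*\beta_a=I,\quad \sum\beta_a\beta_a^*\le\mu_1I,\quad
  \sum\gamma_a\gamma_a^*=I,\quad \sum\gamma_a^*\gamma_a\le\mu_2I,
\]
and both $\|\beta(v)\|^2$ and $\|\gamma(v)\|^2$ are at most $\lambda\|v\|^2$. Let $(e_a)$ be the basis dual to $(v_a)$, and declare the increasing exterior products of the $e_a$ orthonormal. The hypothesis is preserved if we replace $(\Phi,\Psi)$ by $(\Phi-\delta\gamma,\Psi-\beta\delta)$. So we may assume that $\Phi$ is orthogonal to all forms $\delta\gamma$, and we have to show that $\Phi=0$.

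Let $\varepsilon_a$ be left exterior multiplication by $e_a$, and let $\iota_a$ be its adjoint. The operator $\iota_b\varepsilon_a+\varepsilon_a\iota_b$ is the identity if $a=b$ and zero otherwise. So any $2$-forms $X_a$, $Y_a$ with values in $\Hom(K,E)$ satisfy
\begin{equation}\label{eq:bochner}
  \Bigl\langle\sum_a\varepsilon_aX_a,\sum_b\varepsilon_bY_b\Bigr\rangle
  =\sum_a\langle X_a,Y_a\rangle-\sum_{a,b}\langle\iota_bX_a,\iota_aY_b\rangle .
\end{equation}
We apply this to $\beta\Phi=\sum\varepsilon_a\beta_a\Phi$ and $\Psi\gamma=\sum\varepsilon_a\Psi\gamma_a$.

First we bound $\|\beta\Phi\|$ from below. Let $(f_i)$ be an orthonormal basis of $F$. For vectors $q_a=\sum_iq_{ai}f_i$ put $w_i=\sum_a\overline{q_{ai}}\,v_a$. Then
\begin{align*}
  \Bigl|\sum_{a,b}\langle\beta_aq_b,\beta_bq_a\rangle\Bigr|
  &=\Bigl|\sum_{i,j}\langle\beta(w_j)f_i,\beta(w_i)f_j\rangle\Bigr|\\
  &\le\sum_j\|\beta(w_j)\|^2\le\lambda\sum_a\|q_a\|^2 .
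\end{align*}
Take for $q_a$ a fixed column of a fixed coefficient of the $1$-form $\iota_a\Phi$, and sum over all columns and coefficients. This gives
\[
  \Bigl|\sum_{a,b}\langle\beta_a\iota_b\Phi,\beta_b\iota_a\Phi\rangle\Bigr|
  \le\lambda\sum_a\|\iota_a\Phi\|^2=2\lambda\|\Phi\|^2 .
\]
Together with \eqref{eq:bochner} and $\sum\|\beta_a\Phi\|^2=\|\Phi\|^2$, this proves the first of the inequalities
\begin{equation}\label{eq:lower}
  \|\beta\Phi\|^2\ge(1-2\lambda)\|\Phi\|^2,\qquad
  \|\Psi\gamma\|^2\ge(1-2\lambda)\|\Psi\|^2 .
\end{equation}
The second follows by applying the same argument to the transposes.

Next, \eqref{eq:bochner} gives
\[
  \langle\beta\Phi,\Psi\gamma\rangle
  =\sum_a\langle\beta_a\Phi,\Psi\gamma_a\rangle
   -\sum_{a,b}\langle\beta_a\iota_b\Phi,(\iota_a\Psi)\gamma_b\rangle .
\]
The double sum equals $-\langle\Phi,\eta\gamma\rangle$ for the $1$-form $\eta=\sum_a\beta_a^*\iota_a\Psi$, so it is zero. Let $\Phi_J$ and $\Psi_J$ be the coefficients of $\Phi$ and $\Psi$ in the orthonormal basis of $\bigwedge^2V^*$. The remaining sum is $\sum_{a,J}\Tr\bigl((\Psi_J^*\beta_a)(\Phi_J\gamma_a^*)\bigr)$. Its absolute value is at most
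\[
  \Bigl(\sum_{a,J}\|\Psi_J^*\beta_a\|^2\Bigr)^{1/2}
  \Bigl(\sum_{a,J}\|\Phi_J\gamma_a^*\|^2\Bigr)^{1/2}
  \le\sqrt{\mu_1\mu_2}\,\|\Psi\|\,\|\Phi\| .
\]
Since $\beta\Phi=\Psi\gamma$, we conclude from \eqref{eq:lower} that
\[
  (1-2\lambda)\|\Phi\|\,\|\Psi\|\le\|\beta\Phi\|^2\le\sqrt{\mu_1\mu_2}\,\|\Phi\|\,\|\Psi\| .
\]
Hence $\|\Phi\|\,\|\Psi\|=0$ and $\beta\Phi=0$. Now \eqref{eq:lower} gives $\Phi=0$.
\end{proof}

It remains to arrange the hypotheses of this proposition. The two factors $\beta$ and $\gamma$ are treated differently. We improve $\beta$ by passing to smaller corners, but we improve $\gamma$ only by restricting its values to a subspace $K$, which is why Lemma \ref{lem:grow}(a) is needed at the end.

\begin{prop}\label{pr:codazzi}
Let $V\subseteq M_n(\C)$ be a linear space with commutators of rank at most $k$. Then there are subspaces $W\subseteq V$ and $K\subseteq E\subseteq\C^n$, a corner $\theta\colon W\to\End(E)$ of the inclusion of $W$, a space $F$, and $1$-forms $\beta,\gamma,\delta$ on $W$ with values in $\Hom(F,E)$, $\Hom(E,F)$ and $\End(F)$, such that $\theta\theta=\beta\gamma$, $(\gamma\theta-\delta\gamma)|_K=0$, and
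\[
   \dim V/W+(n-\dim K)+\dim F\le194k .
\]
\end{prop}

\begin{proof}
Consider all systems consisting of the following data:
\begin{enumerate}[(A)]
\item a subspace $W\subseteq V$ and a corner $\theta\colon W\to\End(E)$ of its inclusion in $M_n(\C)$;
\item a factorization $\theta\theta=\beta\gamma$ into $1$-forms on $W$, through a space $F$;
\item subspaces $K\subseteq E$ and $G\subseteq F$ with $\gamma(W)K\subseteq G$.
\end{enumerate}
Define the \emph{cost} of a system to be
\[
   \dim V/W+(n-\dim K)+24\dim F+24\dim G .
\]
Lemma \ref{lem:gauss}, with $W=V$, $K=E$ and $G=F$, provides a system of cost at most $2k+48\cdot4k=194k$. Fix a system of least cost.

We claim that $\beta$ is $(\frac1{24},\frac{49}{24})$-spread. Suppose that $\beta(W')F'\subseteq E'$, and restrict all forms to $W'$. Write $E=E_1\oplus E'$, and let $p$ be the projection onto $E_1$ along $E'$. The values of $p\beta$ vanish on $F'$, so $p\beta$ induces a form $\bar\beta$ with values in $\Hom(F/F',E_1)$. Let $\bar\gamma$ be $\gamma|_{E_1}$ followed by the quotient map onto $F/F'$. By \eqref{eq:corner},
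\[
   \theta_{11}\theta_{11}=\begin{pmatrix}\bar\beta&-\theta_{12}\end{pmatrix}
   \begin{pmatrix}\bar\gamma\\ \theta_{21}\end{pmatrix}.
\]
We obtain a new system in which $W$, $E$, $F$, $K$, $G$ are replaced by
\[
   W',\qquad E_1,\qquad (F/F')\oplus E',\qquad K\cap E_1,\qquad \bigl((G+F')/F'\bigr)\oplus E' .
\]
Its cost exceeds the old one by at most
\[
   \dim W/W'+49\dim E'-24\dim F' .
\]
This number must be nonnegative, which proves the claim.

Let $\gamma_0\colon W\to\Hom(K,G)$ be the map induced by $\gamma$. Suppose that $\gamma_0(W')K'\subseteq G'$ for subspaces $W'\subseteq W$, $K'\subseteq K$ and $G'\subseteq G$. We may then replace $W,K,G$ by $W',K',G'$, so minimality gives
\[
   24\dim G/G'\le\dim W/W'+\dim K/K' .
\]
In terms of the annihilators of $G'$ and $K'$, this says that the transpose of $\gamma_0$ is $(\frac1{24},\frac1{24})$-spread.

Restricting \eqref{eq:bianchi} to $K$ gives $\bigl((\theta\beta)|_G\bigr)\gamma_0=\beta\bigl((\gamma\theta)|_K\bigr)$. By Proposition \ref{pr:cancel} we have $(\gamma\theta)|_K=\delta\gamma_0$ for a $1$-form $\delta$ with values in $\Hom(G,F)$. Extend these values to $F$ by zero on a fixed complement of $G$.
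\end{proof}

We can now prove the structure theorem announced in the introduction.

\begin{thm}\label{thm:main}
Let $V\subseteq M_n(\C)$ be a linear space with $\rank[A,B]\le k$ for all $A,B\in V$. Then there are a subspace $V_0\subseteq V$ of codimension at most $194k$, a commutative linear map $\varphi\colon V_0\to M_n(\C)$, and an idempotent $P$ of rank at least $n-194k$, such that
\[
   PAP=P\varphi(A)P\qquad\text{for all }A\in V_0 .
\]
In particular, $\rank(A-\varphi(A))\le388k$ for all $A\in V_0$.
\end{thm}

\begin{proof}
Take the data of Proposition \ref{pr:codazzi}, and define $\Theta\colon W\to\End(E\oplus F)$ by \eqref{eq:Theta}. All commutators of values of $\Theta$ vanish on $K$. By Lemma \ref{lem:grow}(a) there are $V_0\subseteq W$ and $K\subseteq Z\subseteq E\oplus F$ such that $\Theta(V_0)$ leaves $Z$ invariant and is commutative on it, and
\begin{align*}
  \dim V/V_0&=\dim V/W+\dim Z/K\\
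  &\le\dim V/W+(n-\dim K)+\dim F\le194k .
\end{align*}

It remains to adjust the size of the matrices, which we do as in \cite{Bachner}. If $\dim Z>n$, let $Z_1\subseteq Z$ be an invariant subspace of dimension $n$; it exists because commuting operators are simultaneously triangularizable. Otherwise let $Z_1=Z$. In both cases $\dim Z/Z_1\le\dim F$, so $K_1=K\cap Z_1$ has dimension at least $\dim K-\dim F\ge n-194k$.

Choose a projection $\pi$ of $E$ onto $K_1$. The map $A\mapsto\pi\theta(A)|_{K_1}$ is a corner of the inclusion of $V_0$, given by some projection $P$ of $\C^n$ onto $K_1$. It is also the corner of $\Theta|_{Z_1}$ given by the projection $(x,f)\mapsto\pi x$. After adding a summand on which the operators and this projection are zero, we may assume that $\dim Z_1=n$. Identify $Z_1$ with $\C^n$ by an isomorphism that is the identity on $K_1$ and matches the kernels of the two projections. Then $\Theta|_{Z_1}$ becomes the required map $\varphi$.
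\end{proof}

Triangularizing $\varphi(V_0)$ shows what survives, for general $k$, of the triangularization theorem for $k=1$.

\begin{cor}
In the situation of Theorem \ref{thm:main} there is a chain $L_1\subset\dots\subset L_n=\C^n$ with $\dim L_j=j$ such that $\dim(L_j+AL_j)\le j+388k$ for all $A\in V_0$ and all $j$.
\end{cor}

\noindent\textbf{Remark.} The map $\varphi$ is essentially unique. Suppose that $(\varphi,P)$ and $(\varphi',P')$ both satisfy the conclusion of the theorem on $V_0$. Then each $\varphi(A)-\varphi'(A)$ maps $K=\im P\cap\im P'$ into $N=\ker P+\ker P'$. Apply Lemma \ref{lem:grow}(b) to $\varphi\oplus\varphi'$, with $Y=\{(x,x);\ x\in K\}$ and $Y'=\{(x,x');\ x-x'\in N\}$. The resulting space $Z$ is a linear relation whose domain and range contain $K$, and whose intersections with the two summands lie in $N$. So, on a subspace of $V_0$ of codimension at most $776k$, the maps $\varphi$ and $\varphi'$ have isomorphic subquotients of dimension at least $n-776k$.

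\section{The case of Hermitian matrices}

In this section we show that Hermitian matrices can be corrected within the class of Hermitian matrices. We need the finite-dimensional case of a theorem of Naimark \cite{Nai}, stated there for unitary operators, and we include a proof.

\begin{lemma}\label{lem:naimark}
Let $h$ be a Hermitian form on a space $Z$, with $\kappa$ negative squares. Every commuting set of $h$-symmetric operators has an invariant subspace of codimension at most $\kappa$ on which $h$ is positive semidefinite.
\end{lemma}

\begin{proof}
We use induction on $\dim Z$. Let $v$ be a common eigenvector. The $h$-orthogonal subspace $v^\perp$ is invariant. If $v^\perp=Z$, apply the inductive hypothesis to $Z/\C v$ and take the preimage. If $h(v,v)>0$, apply it to $v^\perp$ and add $\C v$. In the remaining cases $v^\perp$ is a hyperplane on which $h$ has $\kappa-1$ negative squares. This is clear if $h(v,v)<0$, and if $h(v,v)=0$ it follows by splitting off a hyperbolic plane containing $v$. We then apply the inductive hypothesis to $v^\perp$.
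\end{proof}

\begin{thm}\label{thm:herm}
Let $H$ be a real linear space of Hermitian $n\times n$ matrices with commutators of rank at most $k$. Then there are a real subspace $H_0\subseteq H$ of codimension at most $2400k$, a real linear map $\varphi$ from $H_0$ to a commutative space of Hermitian $n\times n$ matrices, and an orthogonal projection $P$ of rank at least $n-2400k$, such that $PAP=P\varphi(A)P$ for all $A\in H_0$.
\end{thm}

\begin{proof}
The rank condition is polynomial, so it extends to $V=H+iH$. Put $r=194k$, and let $V_0$, $\varphi_0$, $P_0$ be given by Theorem \ref{thm:main}. The space $V_1=\{A\in V_0;\ A^*\in V_0\}$ has codimension at most $2r$ in $V$, and $L_0=\im P_0\cap\im P_0^*$ has codimension $s\le2r$ in $\C^n$. The map $\varphi_1(A)=\varphi_0(A^*)^*$ is linear and commutative on $V_1$, and
\[
   \langle\varphi_0(A)x,y\rangle=\langle Ax,y\rangle=\langle\varphi_1(A)x,y\rangle
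   \qquad(A\in V_1,\ x,y\in L_0).
\]
Hence Lemma \ref{lem:grow}(b) applies to $\Theta=\varphi_0\oplus\varphi_1$ with
\[
   Y=\{(x,x);\ x\in L_0\},\qquad Y'=\{(x,x');\ x-x'\in L_0^\perp\}.
\]
These spaces have dimensions $n-s$ and $n+s$. We get a subspace $W\subseteq V_1$ of codimension at most $2r+2s\le6r$ in $V$, and a $\Theta(W)$-invariant space $Z$ between $Y$ and $Y'$. The real codimension of $H_0=H\cap W$ in $H$ is at most $12r\le2400k$.

For $A\in H_0$ we have $\varphi_1(A)=\varphi_0(A)^*$, so $\Theta(A)$ is symmetric for the form
\[
   h\bigl((x,x'),(y,y')\bigr)=\tfrac12\bigl(\langle x,y'\rangle+\langle x',y\rangle\bigr).
\]
This form is positive definite on $Y$, so it has at most $2s$ negative squares on $Z$. Let $Z_1\subseteq Z$ be the subspace given by Lemma \ref{lem:naimark}. Its quotient $Z_2$ by the radical of $h|_{Z_1}$ is a Hilbert space of dimension at most $n+s$. On it the operators $\Theta(A)$, $A\in H_0$, induce commuting Hermitian operators $\psi(A)$. The space $L=\{x\in L_0;\ (x,x)\in Z_1\}$ has codimension at most $3s$ in $\C^n$, and $x\mapsto(x,x)$ induces an isometry $J\colon L\to Z_2$ with
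\[
  \langle\psi(A)Jx,Jy\rangle=\langle Ax,y\rangle\qquad(A\in H_0,\ x,y\in L).
\]
Make $\dim Z_2=n$, either by adding an orthogonal zero summand or by passing to an invariant subspace. In the latter case replace $L$ by the preimage of that subspace. Now $L$ has codimension at most $4s\le8r$. Extend $J$ to a unitary map $U\colon\C^n\to Z_2$, put $\varphi(A)=U^*\psi(A)U$, and let $P$ be the orthogonal projection onto $L$.
\end{proof}

\noindent\textbf{Remark.} Strassen's bound \cite{Strassen} states that if $I_m$, $A$ and $B$ lie in the span of $m+r$ matrices of rank one, then $\rank[A,B]\le2r$. Theorem \ref{thm:herm} gives a converse for Hermitian spaces. Let $u_1,\dots,u_n$ be an orthonormal basis diagonalizing $\varphi(H_0)$, and put $m=\rank P$. Then $P$ and all $PAP$ with $A\in H_0$ lie in the span of the $n\le m+2400k$ matrices $(Pu_i)(Pu_i)^*$. Thus, after $O(k)$ slices are discarded in each of the three directions, the tensor rank exceeds the size of the matrices by only $O(k)$. This fails without the Hermitian assumption, since commutative spaces of dimension $\lfloor n^2/4\rfloor+1$ exist.

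\section{The case of operators}\label{sec:op}

In this section we prove a version of Theorem \ref{thm:main} for the algebra $\mathcal B(X)$ of bounded operators on a complex Banach space $X$. Related results on operators that commute with a masa modulo finite rank can be found in \cite{MPR}. Here too one must pass to a subspace: the commutator of the unilateral shift and its adjoint has rank one and nonzero trace, and perturbations of finite rank do not change this trace.

\begin{thm}
Let $V$ be a norm-closed subspace of $\mathcal B(X)$ in which all commutators have finite rank. Then these ranks are bounded by some $k$. Moreover, there are a closed subspace $V_0\subseteq V$ of finite codimension, a space $F_0$ of dimension at most $4k$, and a bounded commutative linear map $\varphi\colon V_0\to\mathcal B(X\oplus F_0)$, such that
\[
   \rank\bigl(\varphi(A)-(A\oplus0)\bigr)\le12k\qquad\text{for all }A\in V_0 .
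\]
\end{thm}

\begin{proof}
The sets $\{(A,B);\ \rank[A,B]\le k\}$ are closed and cover $V\times V$. By Baire's theorem one of them has an interior point. It is then all of $V\times V$, because the minors of $[A,B]$ are polynomials along every line.

The proof of Lemma \ref{lem:gauss} now applies, with $E$ chosen closed and $p$ and $R$ bounded. It gives a corner $\theta$ on a subspace $E$ of codimension at most $2k$, and a factorization $\theta\theta=\beta\gamma$ with bounded factors. Among all bounded factorizations of $\theta\theta$ on closed subspaces $W\subseteq V$ of finite codimension, choose one for which $r=\dim F$ is least. Then $r\le4k$.

Let $W'\subseteq W$ be closed and of finite codimension. Choose $x\in E$ such that $F'=\gamma(W')x$ has maximal dimension, and put $W''=\{A\in W';\ \gamma(A)x=0\}$. If $\gamma(A)x'\notin F'$ for some $A\in W''$ and $x'\in E$, then $\gamma(W')(x+\varepsilon x')$ has larger dimension for small $\varepsilon\ne0$. So $\gamma(W'')E\subseteq F'$, and the minimality of $r$ gives $F'=F$. Put $t=24(r+1)$. Starting with $W'=W$ and repeating this step with $W''$ in place of $W'$, we find $x_1,\dots,x_t\in E$ such that $A\mapsto(\gamma(A)x_i)_i$ maps $W$ onto $F^t$. The same argument for the transpose of $\beta$ gives a bounded map $y\colon E\to\C^t$ such that $y\beta$ maps $W$ onto $\Hom(F,\C^t)$.

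Let $W_1\subseteq W$ be any finite-dimensional subspace on which both maps are still onto. Let $K\subseteq E$ be any finite-dimensional subspace containing the $x_i$. If $y\beta(V')F'\subseteq E'$ for subspaces $V'\subseteq W_1$, $F'\subseteq F$ and $E'\subseteq\C^t$, then
\[
   \dim W_1/V'\ge(t-\dim E')\dim F' .
\]
So either $\dim E'\ge24r$ or $\dim W_1/V'\ge24\dim F'$. Hence $y\beta$ is $(\frac1{24},\frac1{24})$-spread on $W_1$. The same holds for the transpose of $\gamma|_K$, as one sees by composing it with evaluation at the $x_i$. Multiply \eqref{eq:bianchi} by $y$ on the left and restrict it to $W_1$ and $K$. Proposition \ref{pr:cancel} gives a linear map $\delta\colon W_1\to\End(F)$ with $(\gamma\theta-\delta\gamma)|_K=0$ on $W_1$.

This map is unique. Indeed, suppose that $(\delta'\gamma)|_K=0$, and let $A\in W_1$. Since $t>r$, some nontrivial linear combination $x$ of the $x_i$ satisfies $\gamma(A)x=0$. Then $\delta'(A)$ vanishes on $\gamma(W_1)x=F$.

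By uniqueness, the maps obtained for different $W_1$ and $K$ define a single linear map $\delta\colon W\to\End(F)$ with $\gamma\theta=\delta\gamma$. It is bounded, because
\[
   \delta(A)\gamma(B)x_1=(\gamma\theta)(A,B)x_1+\delta(B)\gamma(A)x_1
\]
and finitely many of the vectors $\gamma(B)x_1$ span $F$.

Define $\Theta$ by \eqref{eq:Theta}. Its commutators vanish on $E$. The proof of Lemma \ref{lem:grow}(a) uses only that $Y=E$ has finite codimension in $E\oplus F$. It yields a closed subspace $V_0\subseteq W$ of finite codimension and a subspace $F_0\subseteq F$ such that $\Theta(V_0)$ leaves $E\oplus F_0$ invariant and is commutative on it. Let $\varphi(A)$ be $\Theta(A)|_{E\oplus F_0}$, extended by zero on $\ker p$. The operators $\varphi(A)$ and $A\oplus0$ have the same corner on $E$, which has codimension at most $6k$ in $X\oplus F_0$. Their difference therefore has rank at most $12k$.
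\end{proof}

\end{document}
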